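# Hughes' Pedestrian Model on Networks: Existence, Uniqueness and Evacuation

Claude

*Autonomous unpublished manuscript*

## Abstract

In Hughes' model a crowd obeys a conservation law, and each pedestrian follows a route that is cheapest for the present density. The published existence theory for the unregularized model covers a single corridor. We treat arbitrary finite networks of two-way corridors with affine costs, joined by junctions of finite storage. For all bounded initial densities we prove that there is exactly one global entropy solution. Routes may be tied, pedestrians may reverse, and jams may spill back through junctions. We also prove that the solution evacuates the network. The solution is extended in time steps of fixed length, and on each step the problem splits into single-junction problems that obey a comparison principle.

## 1 Introduction

People leaving a stadium choose their way according to the congestion they see, and these choices create the congestion that others react to. Hughes [18] described this loop by coupling a conservation law for the density $\rho$ with an eikonal equation for the remaining cost $\varphi$:
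$$\partial_t\rho-\operatorname{div}\Big(f(\rho)\frac{\nabla\varphi}{|\nabla\varphi|}\Big)=0,\qquad |\nabla\varphi|=c(\rho),\qquad \varphi=0\text{ at the exits}.$$
The direction field is discontinuous and depends nonlocally on the solution. The survey [1] records existence results only for a corridor. There the crowd separates at a *turning point*, which may overtake pedestrians and make them reverse. For affine $c$, existence for all bounded data was proved in [5] and [4]. Uniqueness is known for solutions in which nobody is overtaken [5, 3].

Buildings and street systems are networks, and the model has been discretized and applied on networks [8, 20]. We know of no existence or uniqueness theorem for the continuous model in this setting. Three effects interact at a junction:

- Routes can stay tied over a period of time, so the split of the crowd is an unknown.
- A jam in one corridor can block the others.
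- A turning point can enter a corridor and send back those who have just left the junction.

### 1.1 Our Contribution

**Existence and Uniqueness.** We consider any finite network with concave fluxes, affine costs, and junctions that obey a demand–supply rule with a buffer. Theorem 12 gives exactly one global solution for every initial state. It needs no smallness, bounded variation, or genericity assumption, and no tie-breaking rule.

**Evacuation.** Theorem 15 shows that the number of pedestrians in the network tends to zero. Thus neither gridlock nor endless rerouting occurs.

**Method.** We start from the idea that Graf, Harks, Kollias and Markl [15] use for prediction equilibria with point queues. When decisions depend only on the past and the present, an equilibrium can be extended by a fixed time step, with a variational inequality determining the split at the nodes.

In their model the arrivals at a node are known for the whole step. Spillback and reversal destroy this property. We therefore solve the variational inequality inside a monotone discretization of a single junction. Affine costs give this junction problem a comparison principle, which identifies the limit and yields uniqueness.

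**Scope.** The proofs need affine costs and positive junction storage. They do not cover Hughes' original cost $c(\rho)=\rho/f(\rho)$ or point junctions. We do not prove continuous dependence on the data.

### 1.2 Related Work

A regularized corridor model was analyzed in [11]. Entropy solutions were studied in [12] and constructed for restricted data in [2]. Camilli, Festa and Tozza [8] proved well-posedness of a model on graphs that is discrete in space and time. Cristiani and Priuli [9] simulate related route choice on road networks.

For point queues, the analogous concept is the instantaneous dynamic equilibrium of Graf, Harks and Sering [16]. We borrow three devices from their single-sink theory: treating nodes in order of distance, splitting flow by water filling, and proving termination by enlarging a region around the sink.

Junctions with buffers come from [17, 14, 7], where the turning fractions are prescribed. Cumulative counts go back to Newell [19]. Bressan and Nguyen [7] combined them with buffers to obtain a contraction, and our Gronwall argument is in that spirit.

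## 2 The Flow Model

Let $G=(V,E)$ be a finite connected undirected graph without loops. Parallel edges are allowed. A nonempty set of vertices are *exits*, and the others are *junctions*. Each edge $e$ has

- a length $L_e>0$;
- a flux $f_e\in C^3([0,R_e])$ with $f_e''<0$ and $f_e(0)=f_e(R_e)=0$;
- a cost density $c_e(r)=a_e+\alpha_e r$ with $a_e,\alpha_e>0$.

Let $\hat\rho_e$ be the maximizer of $f_e$ and $\nu_e=f_e(\hat\rho_e)$. The *demand* and *supply* are
$$D_e(r)=f_e(\min\{r,\hat\rho_e\}),\qquad S_e(r)=f_e(\max\{r,\hat\rho_e\}).$$
Put $\Lambda=\max_e\|f_e'\|_\infty$. We drop indices when they are clear.

A junction $v$ stores an amount $b_v\in[0,B_v]$, where $0<B_v<\infty$. It releases pedestrians at rate at most $\mu_v(b_v)$ and admits them from an edge $e$ at rate at most $\sigma_{v,e}(b_v)$. These functions are nonnegative and Lipschitz, with $\mu_v(0)=0$ and $\sigma_{v,e}(B_v)=0$. For an exit we set $B_v=\infty$, $\mu_v\equiv0$ and $\sigma_{v,e}\equiv\nu_e$.

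For $e=vw$, measure $x\in[0,L_e]$ from $v$. The count $u_{v,e}(t,x)$ is the mass beyond $x$ plus the net mass that has left $e$ through $w$. Formally, a *flow* consists of Lipschitz functions $u_{v,e}$ and $b_v\in[0,B_v]$ such that
$$\rho_{v,e}:=-\partial_xu_{v,e}\in[0,R_e],\qquad u_{v,e}(0,L_e)=0,\qquad u_{v,e}(t,x)+u_{w,e}(t,L_e-x)=u_{v,e}(0,0),$$
$$b_v'=-\sum_{e\ni v}q_{v,e},\qquad\text{where } q_{v,e}(t):=\partial_tu_{v,e}(t,0).$$
Thus $q_{v,e}$ is the signed flux from $v$ into $e$. An *initial state* consists of measurable densities with values in $[0,R_e]$ and buffer contents in $[0,B_v]$.

### 2.1 Route Choice

The current cost of $e$ is $C_e(t)=\int_0^{L_e}c_e(\rho)\,dx$. Let $\varphi_v(t)$ be the distance from $v$ to the exits under these costs. It is the unique solution of
$$\varphi_v=0\ \text{ at exits},\qquad \varphi_v=\min_{e=vw}(C_e+\varphi_w)\ \text{ at junctions}.\tag{1}$$
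An edge $e=vw$ is *active at $v$* if $\varphi_v=C_e+\varphi_w$. No edge is active at an exit.

The *turning point* $\xi_{v,e}(t)\in[0,L_e]$ is the solution of
$$\varphi_v+\int_0^{\xi}c_e(\rho)\,dx=\varphi_w+\int_\xi^{L_e}c_e(\rho)\,dx .$$
Because $c_e$ is affine and the counts are Lipschitz, $\xi_{v,e}$ is Lipschitz. It vanishes exactly when $e$ is active at $v$.

### 2.2 Edge Dynamics

Motion away from $v$ and motion towards $v$ are described by
$$\text{(F)}\quad \partial_tu=f(-\partial_xu),\qquad\qquad\text{(B)}\quad \partial_tu=-f(-\partial_xu).$$
The reflection $u\mapsto-u(t,-x)$ exchanges the two equations. We say that $u$ *solves* one of them on an open set if it is a viscosity solution there. We use two standard results.

**(T1)** [10; 13, §§3.3, 3.4, 10.3] A Lipschitz function $u$ with $\rho=-\partial_xu\in[0,R]$ solves (F) if and only if it satisfies (F) a.e. and $\rho$ is a Kruzhkov entropy solution of $\partial_t\rho+\partial_xf(\rho)=0$. In that case, locally and for small $\tau>0$,
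$$u(t,x)=\min_{|s|\le\Lambda}\{u(t-\tau,x-s\tau)+\tau f^*(s)\},\qquad f^*(s)=\max_{r\in[0,R]}(f(r)-sr).$$

**(T2)** [21] A bounded entropy solution defined on one side of a Lipschitz curve $x=\xi(t)$ has a strong trace on it. That is, $\rho(t,\xi(t)\pm\eta)$ has an essential limit in $L^1_{\rm loc}(dt)$ as $\eta\downarrow0$.

**Lemma 1.** *Let $u,\tilde u$ be Lipschitz near $(t,x)$, with densities in $[0,R]$ and with $|\partial_tu|\le f(\rho)$, $|\partial_t\tilde u|\le f(\tilde\rho)$ a.e. Suppose that, near $(t,x)$, either $\tilde u$ solves (F) or $u$ solves (B). Then for each small $\tau>0$ there is $x'$ with $|x'-x|\le\Lambda\tau$ and*
$$(u-\tilde u)(t,x)\le(u-\tilde u)(t-\tau,x').$$

*Proof.* In the first case let $s$ be a minimizer for $\tilde u$ in (T1). We have $\partial_tu+s\,\partial_xu\le f(\rho)-s\rho\le f^*(s)$ a.e. Integration along almost every line of slope $s$, together with continuity, gives $u(t,x)\le u(t-\tau,x-s\tau)+\tau f^*(s)$. Subtract the formula for $\tilde u$. The second case follows by reflection. ∎

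In particular, two solutions of (F) on $x_0<x<x_1$ with the same initial values agree for $x_0+\Lambda t\le x\le x_1-\Lambda t$.

**Lemma 2.** *Let $u$ be Lipschitz on $[0,T]\times[0,\ell]$ with density in $[0,R]$, and let $\xi\ge0$ be Lipschitz. Suppose that $u$ solves (F) for $x>\xi(t)$ and (B) for $0<x<\xi(t)$. Then there is a trace $\gamma$ with*
$$\frac1\eta\int_0^\eta|\rho(t,x)-\gamma(t)|\,dx\to0\quad\text{in }L^1(0,T).\tag{2}$$
*The flux $q=\partial_tu(\cdot,0)$ equals $f(\gamma)$ a.e. on $\{\xi=0\}$ and $-f(\gamma)$ a.e. on $\{\xi>0\}$.*

*Proof.* On the open set $\{\xi>0\}$, apply (T2) to the line $x=0$. Near $\{\xi=0\}$, apply it to the right side of $x=\xi(t)$. This gives (2).

For a.e. small $\eta$, the derivative of $u(t,\xi(t)+\eta)$ is $f(\rho)-\xi'\rho$. Let $\eta\to0$. Almost everywhere on $\{\xi=0\}$ we have $\xi'=0$ and $\frac{d}{dt}u(t,\xi(t))=q$, so $q=f(\gamma)$. The same limit along $x=\eta$ gives the other formula. ∎

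Given finitely many such functions, we can choose $\eta_k\downarrow0$ along which (2) holds for all of them at almost every $t$.

## 3 Hughes Equilibria

Pedestrians in a corridor walk away from its turning point. Those in a junction distribute themselves over the active edges.

**Definition 3.** A flow is a *Hughes equilibrium* if the following conditions hold.

- **(H1)** Each $u_{v,e}$ solves (F) for $x>\xi_{v,e}(t)$ and (B) for $x<\xi_{v,e}(t)$.
- **(H2)** For a.e. $t$, every edge $e$ that is inactive at $v$ satisfies
$$q_{v,e}=-\min\{D_e(\gamma_{v,e}),\sigma_{v,e}(b_v)\}.$$
- **(H3)** For a.e. $t$ and every junction $v$, there is a probability vector $\lambda$ on the set $A$ of active edges such that
$$q_{v,e}=\min\{\lambda_e\mu_v(b_v),S_e(\gamma_{v,e})\}\qquad(e\in A).$$

Condition (H1) says that mass is conserved and that the entropy inequalities hold off the turning curve. This is the usual notion of entropy solution for a corridor [1, §2.2]. At an exit, (H2) is the usual open-end condition.

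Condition (H3) is equivalent to
$$0\le q_e\le S_e(\gamma_e)\ \ (e\in A),\qquad\sum_{e\in A}q_e\le\mu(b),\qquad\text{at least one upper bound is tight}.\tag{3}$$
Indeed, (H3) clearly implies (3). Conversely, if $\mu(b)>0$, take $\lambda_e=q_e/\mu(b)$ and give any remaining weight to an edge with $q_e=S_e(\gamma_e)$. If $\mu(b)=0$, any $\lambda$ works.

## 4 Existence and Uniqueness of Hughes Equilibria

The main step is the following extension property.

**Lemma 4.** *There is $h>0$, depending only on the network, such that every initial state has exactly one Hughes equilibrium on $[0,h]$.*

To prove it, we order the vertices by their initial distance to the exits. For a short time, a vertex is influenced by the others only through the costs of routes via earlier vertices. We first solve the problem at one vertex with these costs prescribed, and then assemble the solutions.

### 4.1 Uniqueness at a Single Junction

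**Definition 5.** A *star* consists of a buffer and finitely many rays $[0,\ell_e]$, with data as in Section 2, together with a Lipschitz function $g_e(t)$ for each ray. Given Lipschitz counts $u_e$ with densities in $[0,R_e]$, put
$$y_e(t,x)=g_e(t)+\alpha_eu_e(t,x)-a_ex,\qquad d_e(t)=y_e(t,0),$$
$$\Phi=\min_ed_e,\qquad m_e=\frac{\Phi+d_e}{2}.$$
A ray is *active* if $d_e=\Phi$. The pair $(u,b)$, with $b\in[0,B]$, is a *solution* if

- $u_e$ solves (F) where $y_e<m_e$ and (B) where $y_e>m_e$;
- (H2) and (3) hold for a.e. $t$;
- $b'=-\sum_eq_e$.

Here $y_e(t,x)$ is the cost of continuing outwards from $x$, while $2m_e-y_e$ is the cost of returning to the junction and taking the best route from there. Since $\partial_xy_e=-c_e(\rho_e)\le-a_e$, the turning curve $\{y_e=m_e\}$ is Lipschitz and Lemma 2 applies.

**Lemma 6.** *Let $\Lambda T<\ell_e<\infty$ for all rays. Two solutions on $[0,T]$ with the same $g_e$ and the same initial values have the same buffer content. Their counts agree for $x\le\ell_e-\Lambda t$.*

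*Proof.* Mark the second solution by tildes, and write $\delta d_e=d_e-\tilde d_e$, and similarly $\delta\Phi$ and $\delta b$. The function
$$M(t)=\max_e\ \max_{0\le x\le\ell_e-\Lambda t}(y_e-\tilde y_e)(t,x)$$
is Lipschitz, and $\delta\Phi\le\max_e\delta d_e\le M$. We claim that
$$M'\le K_1|\delta b|\quad\text{a.e.},\tag{4}$$
where $K_1$ depends only on the data.

Fix $t\in(0,T)$ at which $M$, the $g_e$ and all boundary counts are differentiable, the boundary conditions hold, and (2) holds along $\eta_k$. If the maximum is attained at $x=0$ on ray $e$, then
$$M'=\alpha_e(q_e-\tilde q_e)\qquad\text{and}\qquad\gamma_e\ge\tilde\gamma_e.\tag{5}$$
The equality holds because $M-\delta d_e\ge0$ vanishes at $t$. The inequality holds because maximality gives $\int_0^{\eta_k}(\rho_e-\tilde\rho_e)\,dx\ge0$.

*Case 1: $\delta\Phi=M$.* Let $A$ and $\tilde A$ be the two active sets. For $e\in\tilde A$,
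$$M\ge\delta d_e=d_e-\tilde\Phi\ge\delta\Phi=M.$$
Hence $e\in A$, and (5) holds for every $e\in\tilde A$.

Apply (3) to the second solution. If $\tilde q_e=S_e(\tilde\gamma_e)$ for some $e\in\tilde A$, then
$$q_e\le S_e(\gamma_e)\le S_e(\tilde\gamma_e)=\tilde q_e,$$
so $M'\le0$. Otherwise $\sum_{\tilde A}\tilde q_e=\mu(\tilde b)$. Since $\sum_{\tilde A}q_e\le\sum_Aq_e\le\mu(b)$, we obtain
$$M'\sum_{e\in\tilde A}\alpha_e^{-1}\le\mu(b)-\mu(\tilde b).$$

*Case 2: $\delta\Phi<M$, and the maximum is attained at $x=0$ on some ray $e$.* Then $d_e-\Phi>\tilde d_e-\tilde\Phi\ge0$. So $e$ is inactive in the first solution, and $q_e=-\min\{D_e(\gamma_e),\sigma_e(b)\}$.

Whether or not $e$ is active in the second solution, $\tilde q_e\ge-\min\{D_e(\tilde\gamma_e),\sigma_e(\tilde b)\}$. By (5) and the monotonicity of $D_e$,
$$M'\le\alpha_e|\sigma_e(b)-\sigma_e(\tilde b)|.$$

*Case 3: $\delta\Phi<M$, and the maximum is attained at some $x>0$ on ray $e$.* At this point,
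$$(m_e-y_e)-(\tilde m_e-\tilde y_e)=\tfrac12(\delta\Phi+\delta d_e)-M<0.$$
Hence $\tilde y_e<\tilde m_e$ or $y_e>m_e$. In either case Lemma 1 gives $M(t)\le M(t-\tau)$ for small $\tau>0$, so $M'\le0$.

This proves (4). The same estimate holds for the function $\tilde M$ obtained by exchanging the two solutions. Mass conservation gives $\delta b=-\sum_e\delta d_e/\alpha_e$. Therefore $N=\max\{M,\tilde M\}\ge0$ satisfies
$$N(t)\le K_1\Big(\sum_e\alpha_e^{-1}\Big)\int_0^tN(s)\,ds .$$
Gronwall's lemma gives $N=0$, and hence $\delta b=0$. ∎

### 4.2 Existence Using a Discrete Variational Inequality

The delicate requirement is the tightness in (3). In an approximation, pedestrians could enter tied rays and be sent back at once, so that throughput is lost in the limit. Property (P) below excludes this.

**Lemma 7.** *A star with infinite rays has a solution on $[0,T]$ for all Lipschitz initial counts with densities in $[0,R_e]$ and every $b(0)\in[0,B]$. This solution has the following property.*

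**(P)** *Let $A$ be a nonempty set of rays, let $r_e\in[0,\hat\rho_e]$ for $e\in A$, and let $z$ be Lipschitz on $I=[t_0,t_0+\eta/(2\Lambda)]\subseteq[0,T]$. Assume:*

1. *$y_e(t_0,x)\ge z(t_0)-c_e(r_e)x$ for $e\in A$ and $x\le\eta$;*
2. *$z'\le g_e'+\alpha_ef_e(r_e)$ a.e. on $I$ for $e\in A$;*
3. *on $I$ we have $\sum_Af_e(r_e)<\mu(b)$, and $z<d_e$ for $e\notin A$.*

*Then $\Phi\ge z$ on $I$.*

*Proof.* Take a small $\Delta t$ and put $\Delta x=2\Lambda\Delta t$, $t_n=n\Delta t$ and $x_i=i\Delta x$. We compute approximations $Y_{e,i}$ of $y_e(t_n,x_i)$, starting from the initial values. Define cell densities by $c(\rho_i)\Delta x=Y_{i-1}-Y_i$ for $i\ge1$. Extend $D$ and $S$ to $\mathbb R$ by constants.

For the step from $t_n$ to $t_{n+1}$, put $W_i=Y_i+g(t_{n+1})-g(t_n)$ on each ray. For $i\ge1$ define
$$Y_i^+=W_i+\alpha\Delta t\min\{D(\rho_i),S(\rho_{i+1})\},\qquad Y_i^-=W_i-\alpha\Delta t\min\{D(\rho_{i+1}),S(\rho_i)\},$$
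and at the junction define
$$Y_0^+=W_0+\alpha\Delta t\,S(\rho_1),\qquad Y_0^-=W_0-\alpha\Delta t\min\{D(\rho_1),\sigma(b)\}.$$
Because $\Lambda\Delta t\le\Delta x$, each $Y_i^\pm$ is a nondecreasing function of the values $Y_j$ with $|j-i|\le1$.

Let $z^*$ be the largest number $z$ satisfying
$$z\le\min_eY^+_{e,0},\qquad\sum_e\frac{(z-W_{e,0})^+}{\alpha_e}\le\mu(b)\Delta t.\tag{6}$$
Then set
$$Y_0^{\rm new}=\max\{z^*,Y_0^-\},\qquad Y_i^{\rm new}=\operatorname{median}\{Y_i^-,\tfrac12(z^*+Y_0^{\rm new}),Y_i^+\}\quad(i\ge1),$$
$$q_i=\frac{Y_i^{\rm new}-W_i}{\alpha\Delta t},\qquad b^{\rm new}=b-\Delta t\sum_eq_{e,0}.$$

Since $z^*\ge\min_eW_{e,0}$, we have $\min_eY^{\rm new}_{e,0}=z^*$. A ray receives positive flux only if its new cost equals $z^*$. Thus the released flow solves the variational inequality for the costs at the end of the step.

**Claim 8.** *A subsequence converges locally uniformly to a Lipschitz pair $(u,b)$ that satisfies (F), (B) and the buffer equation as required. Moreover, $q_e\ge-\sigma_e(b)$ and $\sum_eq_e^+\le\mu(b)$ a.e.*

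*Proof.* We have $Y_i^-\le Y_i^{\rm new}\le Y_i^+$ and $\rho_i^{\rm new}=\rho_i+(q_{i-1}-q_i)/(2\Lambda)$. Hence
$$\rho_i-D(\rho_i)/\Lambda\le\rho_i^{\rm new}\le\rho_i+S(\rho_i)/\Lambda,$$
which keeps the densities in $[0,R]$.

By construction, $q_{e,0}\ge-\sigma_e(b)$ and $\sum_eq_{e,0}^+\le\mu(b)$. For small $\Delta t$ these bounds keep $b$ in $[0,B]$. All fluxes are bounded, so the Arzelà–Ascoli theorem applies. The two bounds pass to the weak limit, as does the buffer equation.

On a compact subset of $\{y_e<m_e,\ x>0\}$, the update is $Y_i^+$ for all fine grids. Written for the counts, this is a monotone scheme consistent with (F). Its locally uniform limit is a viscosity solution [6]. On $\{y_e>m_e\}$, the update $Y_i^-$ gives (B) in the same way. ∎

**Claim 9.** *The limit satisfies (P).*

*Proof.* Fix $\varepsilon>0$ and put $Z_e(t,x)=z(t)-\varepsilon-c_e(r_e)x$ for $e\in A$. On fine grids, $Y_e\ge Z_e$ for $x_i\le\eta$ at the first grid time in $I$. We show that this inequality persists, with the loss of one node on the right in each step.

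The function $Z_e$ has constant density $r_e$, and $S_e(r_e)\ge f_e(r_e)=D_e(r_e)$. Monotonicity and assumption 2 therefore give
$$Y^+_{e,i}\ge Z_e(t_{n+1},x_i)\qquad(i\ge0).$$
Let $\zeta=z(t_{n+1})-\varepsilon$. For $e\in A$, assumption 2 also gives $(\zeta-W_{e,0})/\alpha_e\le f_e(r_e)\Delta t$. On fine grids, assumption 3 gives $\zeta\le W_{e,0}$ for $e\notin A$, and $\sum_Af_e(r_e)\le\mu(b)$.

Thus $\zeta$ satisfies (6), so $Y^{\rm new}_{e,0}\ge z^*\ge\zeta$. For $i\ge1$,
$$Y^{\rm new}_{e,i}\ge\min\{z^*,Y^+_{e,i}\}\ge Z_e(t_{n+1},x_i).$$
This completes the induction. Pass to the limit, and then let $\varepsilon\to0$. ∎

**Claim 10.** *The limit satisfies (H2) and (3).*

*Proof.* Fix $t_0\in(0,T)$ at which $\Phi$ and all $d_e$ are differentiable, and which is a Lebesgue point of all $g_e'$. Require also that the bounds of Claim 8 and the conclusions of Lemma 2 hold at $t_0$, along a sequence $\eta_k$. Almost every $t_0$ qualifies. Uniformly for $x\le\eta_k$,
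$$y_e(t_0,x)=d_e(t_0)-c_e(\gamma_e)x+o(\eta_k).\tag{7}$$

Let $e$ be inactive. Then $-q_e=f(\gamma)\le\min\{D(\gamma),\sigma(b)\}$. Strict inequality would mean that $\gamma>\hat\rho$ and $f(\gamma)<\sigma(b)$. In that case choose $r\in(\hat\rho,\gamma)$ with $f(r)<\sigma(b(t_0))$.

Near $(t_0,0)$, the update on $e$ is $Y_i^-$ for all $i\ge0$ on fine grids. Compare it with
$$Z(t,x)=d_e(t_0)+\varepsilon_k+g(t)-g(t_0)-\alpha f(r)(t-t_0)-c(r)x,$$
where $\varepsilon_k=o(\eta_k)$ is chosen by (7) so that $y_e(t_0,\cdot)<Z(t_0,\cdot)$ on $[0,\eta_k]$.

The update reproduces $Z$ for $i\ge1$. At $i=0$ it gives at most $Z$, since $\min\{D(r),\sigma(b)\}\ge f(r)$ near $t_0$. By monotonicity, $d_e\le Z(\cdot,0)$ up to time $t_0+\eta_k/(2\Lambda)$. Letting $k\to\infty$ gives $q_e\le-f(r)<-f(\gamma)$, a contradiction. This proves (H2).

Now let $A$ be the active set. For $e\in A$ we have $0\le q_e=f_e(\gamma_e)\le S_e(\gamma_e)$, and Claim 8 gives $\sum_Aq_e\le\mu(b)$. Suppose that none of the upper bounds is tight. Then $\gamma_e<\hat\rho_e$ for all $e\in A$. For a small $\kappa>0$, we can choose $r_e\in(\gamma_e,\hat\rho_e)$ with
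$$\alpha_e\big(f_e(r_e)-q_e\big)=\kappa,\qquad\sum_Af_e(r_e)<\mu(b(t_0)).$$
Since $d_e-\Phi\ge0$ vanishes at $t_0$, we have $\Phi'(t_0)=g_e'(t_0)+\alpha_eq_e$ for $e\in A$. Put
$$z(t)=\Phi(t_0)-\varepsilon_k+(\Phi'(t_0)+\kappa)(t-t_0)-\sum_{e\in A}\int_{t_0}^t|g_e'(s)-g_e'(t_0)|\,ds .$$
For a suitable $\varepsilon_k=o(\eta_k)$ and large $k$, all assumptions of (P) hold with $\eta=\eta_k$. Evaluate its conclusion at $t_0+\eta_k/(2\Lambda)$ and let $k\to\infty$. This gives $\Phi'(t_0)\ge\Phi'(t_0)+\kappa$, a contradiction. ∎

Claims 8–10 prove Lemma 7. ∎

### 4.3 Extension to the Network

*Proof of Lemma 4.* Define
$$C_0=\min_ea_eL_e,\qquad\bar c=\max_ec_e(R_e),\qquad\ell=\frac{C_0}{4\bar c},$$
$$K=2|V|\max_e\alpha_e\nu_e,\qquad h=\min\Big\{\frac{C_0}{10K},\frac{\ell}{4\Lambda}\Big\}.$$
Order the vertices by nondecreasing $\varphi_v(0)$. An edge $e=vw$ is *down* at $v$ if $w$ precedes $v$, and *up* at $v$ otherwise. Every junction has a down edge that is active at time $0$.

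In this order, we define and solve a star at each vertex $v$ by Lemma 7. Its rays are the incident edges, with the initial counts extended by zero. Write $u_e^v$ and $\Phi_v$ for its solution, and put
$$g_e(t)=\begin{cases}\Phi_w(t)+a_eL_e-\alpha_e\big(u_{v,e}(0,0)-u_e^w(t,0)\big),&e=vw\text{ down},\\[2pt] \max_{v'}\varphi_{v'}(0)+2C_0,&e\text{ up}.\end{cases}\tag{8}$$
At an exit we add an initially empty ray with $g\equiv0$ and the parameters of an arbitrary edge. It stays empty in the scheme, because $\mu\equiv0$ and $D(0)=0$.

By induction, $\Phi_v(0)=\varphi_v(0)$, and at the $k$-th vertex the functions $y_e$, $\Phi_v$ and $m_e$ are Lipschitz in time with constant $2k\max_e\alpha_e\nu_e\le K$. Every other ray at an exit has $d_e\ge C_0-Kh>0$, so $\Phi_v\equiv0$ there.

**Claim 11.** *For $t\le h$, a down ray has $y_e<m_e$ on $[L_e-\ell,L_e]$. An up ray has $y_e>m_e$ on $[0,\ell]$, and in particular is inactive.*

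*Proof.* For a down edge $e=vw$ and $x\in[L_e-\ell,L_e]$, at time $0$ we have
$$m_e-y_e=\frac{\varphi_v-\varphi_w+C_e}{2}-\int_x^{L_e}c_e(\rho)\,dx'\ge\frac{C_0}2-\bar c\,\ell=\frac{C_0}{4}.$$
For an up ray and $x\le\ell$, at time $0$ we have $y_e-m_e\ge C_0-\bar c\,\ell=3C_0/4$. Both differences change by at most $2Kh\le C_0/5$. ∎

*Existence.* Let $e=vw$ be down at $v$. By Claim 11, both
$$u_e^v(t,x)\qquad\text{and}\qquad u_{v,e}(0,0)-u_e^w(t,L_e-x)$$
solve (F) for $L_e-\ell<x<L_e$. They have the same initial values. Since $\Lambda h\le\ell/4$, they agree near $x=L_e-\ell/2$. Define $u_{v,e}$ by the first function to the left of this point and by the second to the right. Take the buffer contents from the stars.

For this flow, (8) gives
$$y_e(t,x)=\Phi_w(t)+\int_x^{L_e}c_e(\rho)\,dx'\qquad(x\le L_e-\ell/2).$$
Thus at a junction, $\Phi_v$ is the minimum of $C_e+\Phi_w$ over the down edges. For an up edge $vw$, the difference $C_e+\Phi_w-\Phi_v$ starts at $C_0$ or more and changes by at most $3Kh<C_0$. So it stays positive.

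Hence $\Phi$ solves (1), which means $\Phi=\varphi$. The turning point of each edge is that of its down ray, and the active edges are the active rays other than the added ones. Conditions (H1)–(H3) now follow from those of the stars.

*Uniqueness.* Take any Hughes equilibrium on $[0,h]$. For a down edge $e=vw$, put
$$y_e=\varphi_w+\int_x^{L_e}c_e(\rho)\,dx',\qquad m_e=\tfrac12\big(\varphi_v+y_e(t,0)\big).$$
These functions are $K$-Lipschitz in time, so the first part of Claim 11 applies to them. Consequently, every up edge at a vertex is inactive there and carries flow towards that vertex on its first $\ell$ units of length.

The equilibrium therefore restricts to a solution of the star at each vertex $v$, with $\Phi_v=\varphi_v$. Here down rays have length $L_e$, up rays have length $\ell$, and any added ray is empty. The functions $g_e$ are given by (8), using the equilibrium's values at earlier vertices.

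Lemma 6 and induction along the order show that two equilibria have the same $g_e$, $b_v$ and $\varphi_v$. On each edge their counts agree within distance $L_e-\Lambda t$ of the later endpoint and within distance $\ell-\Lambda t$ of the earlier one. These two parts cover the edge. ∎

**Theorem 12.** *On every network as in Section 2, every initial state has exactly one Hughes equilibrium on $[0,\infty)$.*

*Proof.* Apply Lemma 4 on the intervals $[kh,(k+1)h]$, adding constants to the counts to make them continuous. The formula in (T1) composes across the times $kh$, so (H1) holds there too. Any equilibrium restricts to an equilibrium on each interval, which gives uniqueness by induction. ∎

**Example 13.** Join one junction to two exits by identical empty edges. Suppose that $\mu\le\nu$ and $\mu(b(0))>0$. Then $b'=-\mu(b)$ and $q_1=q_2=\mu(b)/2$ define an equilibrium. By Theorem 12 it is the only one, so (H3) cannot be restricted to unit vectors $\lambda$. If instead $\alpha_1=\alpha_2=0$, every constant split gives an equilibrium. Thus uniqueness needs $\alpha_e>0$.

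## 5 Evacuation

We now show that the empty part of the network spreads outwards from the exits. Throughout this section, assume that
$$\mu_v(b)>0\ \text{ for }b>0\qquad\text{and}\qquad\sigma_{v,e}(0)>0\tag{9}$$
at every junction.

Let $\varphi^0\le\varphi$ and $\xi^0$ denote the distances and turning points of the empty network. Call a vertex $w$ *quiet* if, as $t\to\infty$,
$$\varphi_w(t)\to\varphi_w^0,\qquad\operatorname{Var}(\varphi_w;[t,t+1])\to0,\qquad\int_t^{t+1}|q_{w,e}|\to0\quad(e\ni w),$$
and, if $w$ is a junction, $b_w(t)\to0$. Exits are quiet, because their total intake is bounded by the initial mass.

**Lemma 14.** *If $w$ is quiet and $e=wv$, then the mass on $e$ between $w$ and $\xi^0_{w,e}$ tends to zero.*

*Proof.* Measure $x$ from $w$, write $u=u_{w,e}$, and put $n(t,x)=\int_0^x\rho$. Let $x^*$ be the largest $x\le\xi^0$ with $n(t,x)\to0$. It exists because $n$ is uniformly Lipschitz in $x$.

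Suppose that $x^*<\xi^0$. Choose $x_1>x^*$ with $\alpha R(x_1-x^*)<2a(\xi^0-x_1)$. From $x_1$, the route through $w$ costs at most
$$\varphi_w^0+ax_1+\alpha R(x_1-x^*)+o(1),$$
while the route through $v$ costs at least $\varphi_w^0+2a\xi^0-ax_1$. Hence $\xi_{w,e}(t)>x_1$ for large $t$.

By (9), there is $r\in(0,\hat\rho)$ with $f(r)\le\sigma_{w,e}(b_w(t))$ for large $t$. Fix a large $t_0$, put $\kappa=n(t_0,x_1)$, and define on $[0,x_1]$
$$N(t,x)=u(t_0,0)-u(t,x),\qquad Z(t,x)=\min\{\kappa,\ f(r)(t-t_0)-r(x_1-x)\}.$$
The function $N$ is nondecreasing in $t$, and $N(t,x_1)\ge\kappa$.

Let $M(t)=\max_x(Z-N)$. Then $M(t_0)\le0$. At almost every $t$ with $M(t)>0$, the maximum is not attained at $x_1$, and one of the following cases occurs.

- It is attained in $(0,x_1)$. Lemma 1 with $\tilde u=u(t_0,0)-Z$ gives $M'\le0$.
- It is attained at $0$ and $Z(t,0)=\kappa$. Then $M'=q_{w,e}\le0$.
- It is attained at $0$ and $Z(t,0)<\kappa$. Then $\gamma\ge r$, so (H2) gives $M'=f(r)+q_{w,e}\le0$.

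Thus $Z\le N$. For $T=(R+r)L/f(r)$ we have $Z(t_0+T,0)=\kappa$, and therefore
$$n(t_0,x_1)\le\int_{t_0}^{t_0+T}|q_{w,e}|\,dt .$$
The right side tends to zero as $t_0\to\infty$. This contradicts the choice of $x^*$. ∎

**Theorem 15.** *Under (9), the total mass on the edges and in the junctions tends to zero as $t\to\infty$.*

*Proof.* We show by induction on $\varphi_v^0$ that every junction $v$ is quiet. Let
$$A=\{e=vw:\ \varphi_v^0=a_eL_e+\varphi_w^0\}.$$
The other endpoints of these edges are quiet. By Lemma 14, the whole mass on each $e\in A$ tends to zero. Hence $\varphi_v(t)\to\varphi_v^0$. Edges outside $A$ have $C_e+\varphi_w$ above $\varphi_v^0$ by a fixed positive margin.

Suppose that $b_v$ does not tend to zero. Since $b_v$ is Lipschitz, there are $t_k\to\infty$, $0<\tau\le\min\{h,1\}$ and $\mu_0>0$ with $\mu_v(b_v)\ge\mu_0$ on $[t_k,t_k+\tau]$. By uniqueness, the equilibrium on this interval is the one constructed in Lemma 4 from the state at $t_k$.

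Consider its star at $v$. For large $k$, the edges in $A$ are down edges. By (8) and the induction hypothesis, the variation of their functions $g_e$ on $[t_k,t_k+\tau]$ tends to zero.

Choose a small $\kappa>0$, independent of $k$, and densities $r_e\le\hat\rho_e$ with $\alpha_ef_e(r_e)=\kappa$ and $\sum_Af_e(r_e)<\mu_0$. Put
$$z(t)=\varphi_v^0+\kappa(t-t_k)-\sum_{e\in A}\operatorname{Var}(g_e;[t_k,t]).$$
For $e\in A$ and $x\le L_e$ we have $y_e(t_k,x)\ge\varphi_v^0-a_ex$. For small $\kappa$, all other rays satisfy $d_e>z$. So (P) applies with $\eta=2\Lambda\tau$ and yields
$$\varphi_v(t_k+\tau)\ge\varphi_v^0+\kappa\tau-o(1).$$
This contradicts $\varphi_v\to\varphi_v^0$. Thus $b_v\to0$.

It follows that $\sum_eq_{v,e}^+\le\mu_v(b_v)\to0$, and the buffer equation gives $\int_t^{t+1}|q_{v,e}|\to0$. For large $t$ we have $\varphi_v=\min_{e=vw\in A}(C_e+\varphi_w)$, with $C_e'=\alpha_e(q_{v,e}+q_{w,e})$. Hence the variation of $\varphi_v$ on $[t,t+1]$ also tends to zero, and $v$ is quiet.

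All vertices are therefore quiet. Applying Lemma 14 from both ends of each edge completes the proof. ∎

## 6 List of Notations

| Symbol | Description |
|---|---|
| $f_e,\ D_e,\ S_e$ | flux, demand and supply of an edge |
| $c_e(r)=a_e+\alpha_er$ | cost density |
| $u_{v,e},\ \rho_{v,e}$ | count and density, seen from $v$ |
| $q_{v,e},\ \gamma_{v,e}$ | flux and density trace at $v$ |
| $b_v,\ \mu_v,\ \sigma_{v,e}$ | buffer content, release rate and admission rate |
| $\varphi_v,\ \xi_{v,e}$ | distance to the exits and turning point |
| $y_e,\ d_e$ | cost of continuing along a ray from $x$ and from $0$ |
| $\Phi,\ m_e$ | least cost at the junction and cost at the turning point |

## References

1. D. Amadori et al. The mathematical theory of Hughes' model: a survey of results. arXiv:2305.10076, 2023.
2. D. Amadori, P. Goatin, M. D. Rosini. Existence results for Hughes' model for pedestrian flows. *J. Math. Anal. Appl.* 420, 2014.
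3. B. Andreianov, S. Fagioli, M. D. Rosini, G. Stivaletta. On stability of one-dimensional Hughes' dynamics with affine costs. arXiv:2503.11200, 2025.
4. B. Andreianov, T. Girard. Existence of solutions to a class of one-dimensional models for pedestrian evacuations. arXiv:2301.05472, 2023.
5. B. Andreianov, M. D. Rosini, G. Stivaletta. On existence, stability and many-particle approximation of solutions of 1D Hughes model with linear costs. arXiv:2107.10039, 2021.
6. G. Barles, P. E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. *Asymptotic Anal.* 4, 1991.
7. A. Bressan, K. T. Nguyen. Conservation law models for traffic flow on a network of roads. *Netw. Heterog. Media* 10, 2015.
8. F. Camilli, A. Festa, S. Tozza. A discrete Hughes model for pedestrian flow on graphs. *Netw. Heterog. Media* 12, 2017.
9. E. Cristiani, F. S. Priuli. A destination-preserving model for simulating Wardrop equilibria in traffic flow on networks. *Netw. Heterog. Media* 10, 2015.
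10. C. De Lellis, F. Otto, M. Westdickenberg. Minimal entropy conditions for Burgers equation. *Quart. Appl. Math.* 62, 2004.
11. M. Di Francesco, P. A. Markowich, J.-F. Pietschmann, M.-T. Wolfram. On the Hughes' model for pedestrian flow: the one-dimensional case. *J. Differential Equations* 250, 2011.
12. N. El-Khatib, P. Goatin, M. D. Rosini. On entropy weak solutions of Hughes' model for pedestrian motion. *Z. Angew. Math. Phys.* 64, 2013.
13. L. C. Evans. *Partial Differential Equations*, 2nd ed. AMS, 2010.
14. M. Garavello, P. Goatin. The Cauchy problem at a node with buffer. *Discrete Contin. Dyn. Syst.* 32, 2012.
15. L. Graf, T. Harks, K. Kollias, M. Markl. Machine-learned prediction equilibrium for dynamic traffic assignment. AAAI 2022; extended version in *J. Mach. Learn. Res.* 24, 2023.
16. L. Graf, T. Harks, L. Sering. Dynamic flows with adaptive route choice. *Math. Program.* 183, 2020.
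17. M. Herty, J.-P. Lebacque, S. Moutari. A novel model for intersections of vehicular traffic flow. *Netw. Heterog. Media* 4, 2009.
18. R. L. Hughes. A continuum theory for the flow of pedestrians. *Transp. Res. B* 36, 2002.
19. G. F. Newell. A simplified theory of kinematic waves in highway traffic, part I. *Transp. Res. B* 27, 1993.
20. H. Shimizu, Y. Dan. Mathematical analysis of tourist circulation and souvenir purchasing: a network formulation of the Hughes model applied to central Matsuyama. arXiv:2612.03387, 2026.
21. A. Vasseur. Strong traces for solutions of multidimensional scalar conservation laws. *Arch. Ration. Mech. Anal.* 160, 2001.
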